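\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tk}{\mathbf k}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\rc}{\mathrm c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Singularities of coadjoint orbit closures]{Singularities of nilpotent coadjoint orbit closures in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a symplectic or orthogonal group over an algebraically closed field of characteristic $2$. For every pair of nilpotent coadjoint orbits $\rc'\subset\overline{\rc}$ we decide whether $\overline{\rc}$ is normal along $\rc'$ and whether it is smooth along $\rc'$. The answer is read off from the pairs of partitions that govern Xue's description of the closure relation. In particular, the closure of the orbit $(\mu)(\nu)$ is normal in $\mathfrak{sp}(2n)^*$ exactly when $\nu$ is empty or the orbit is zero, and in $\mathfrak{so}(2n+1)^*$ exactly when $\mu$ has at most one part.
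\end{abstract}

\section{Introduction}
Let $\tk$ be an algebraically closed field of characteristic $2$, let $G$ be one of the groups $Sp(2n)$, $SO(2n+1)$, $O(2n)$ over $\tk$, and let $\Lg^*$ be the dual of its Lie algebra $\Lg$. The elements of $\Lg^*$ that vanish on a Borel subalgebra are called nilpotent; they form finitely many $G$-orbits. In types $B$ and $C$ these orbits cannot be identified with the nilpotent orbits in $\Lg$. Xue classified them in \cite{X1}. She then proved in \cite[Theorem 5.1]{X2} that their closure relation is a dominance order on the pairs of partitions $(\mu)(\nu)$ attached to them by the Springer correspondence. The corresponding results in type $D$ are due to Hesselink \cite{He} and Spaltenstein \cite{Sp}. For recent work on closure relations in bad characteristic see Premet and Thomas \cite{PT}.

These results describe an orbit closure as a set. Its singularities were studied for classical groups in characteristic $0$ by Kraft and Procesi \cite{KP1,KP2}, in type $A$ in all characteristics by Donkin \cite{D1}, and in the other classical types in odd characteristic by Goldstein \cite{Go} and by Xiao and Shu \cite{XS}. In characteristic $2$, Kato \cite{Ka} proved that the nilpotent cone of $\mathfrak{sp}(2n)$ is normal. We know of no earlier determination of the normal orbit closures in $\Lg^*$ in this characteristic.

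We refine Xue's theorem by determining the normal locus and the smooth locus of every orbit closure (Theorem \ref{main}). In types $C$ and $D$ the answer is as follows. Let $\rc'\subset\overline{\rc}$ correspond to $(\mu')(\nu')$ and $(\mu)(\nu)$, and put $\lambda=\mu+\nu$, $\lambda'=\mu'+\nu'$. Cut the set of indices $[1,n]$ after every $h$ for which $\lambda_1+\dots+\lambda_h=\lambda'_1+\dots+\lambda'_h$. Then $\overline{\rc}$ is normal along $\rc'$ if and only if, on each of the resulting intervals, $\mu$ or $\nu$ is constant. It is smooth along $\rc'$ if and only if $\lambda=\lambda'$. Type $B$ is similar, with one special interval. Taking $\rc'=0$ gives the list of normal orbit closures (Corollary \ref{global}). The list is short, and unlike in characteristic $0$, normality cannot be tested in codimension $2$.

The three types are treated together by passing to quadratic forms over $\tk[[t]]$ modulo squares of linear forms. This builds on the form modules of \cite{He,X1}. Lattice models of nilpotent orbits go back to Lusztig \cite{Lu}; see \cite{CY} for loop space models of orthogonal and symplectic orbits. To prove normality we fibre an orbit closure over a variety of alternating forms, which we study by the methods of Kraft--Procesi and Donkin. To disprove it we construct regular functions on the orbit that do not extend to its closure. An earlier instance of such extra functions in characteristic $2$ is given by the orthogonal invariants of Domokos and Frenkel \cite{DF}.

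Section \ref{s-rec} fixes notation and states the results that we quote. Section \ref{s-forms} relates $\Lg^*$ to forms over $\tk[[t]]$. Sections \ref{s-alt} and \ref{s-fun} prepare the two halves of the normality criterion. In Section \ref{s-main} we state and prove the main theorem, and in Section \ref{s-cor} we derive its global consequences.

\section{Notations and recollections}\label{s-rec}
\subsection{Nilpotent coadjoint orbits}\label{ss-orb}
Let $V$ be a $\tk$-vector space with a non-degenerate alternating form $\omega$ and of dimension $2n$ (type $C$), or with a non-degenerate quadratic form $Q$ and of dimension $2n+1$ (type $B$) or $2n$ (type $D$). Let $\beta$ be the polar form of $Q$, and let $G$ be the group of isometries. Thus $G$ is disconnected in type $D$. The following is recalled from \cite[2.2, 2.3]{X2}. We write $\lambda^*$ for the transpose of a partition $\lambda$.

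An element $\xi\in\Lg^*$ is the same as a quadratic form $\alpha_\xi$ on $V$ in type $C$, and an alternating form $\beta_\xi$ on $V$ in types $B$ and $D$. In type $C$ let $\beta_\xi$ be the polar form of $\alpha_\xi$. In type $C$ (resp.\ $D$) define $T$ by $\omega(Tv,v')=\beta_\xi(v,v')$ (resp.\ $\beta(Tv,v')=\beta_\xi(v,v')$). If $\xi$ is nilpotent, then $T$ is nilpotent with Jordan blocks $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots$. Let $\chi(i)$ be the least $j\geq0$ such that $\alpha_\xi$ (resp.\ $Q$) vanishes on $T^j(\ker T^i)$, and put
$$\mu_i=\chi(\lambda_i),\qquad \nu_i=\lambda_i-\chi(\lambda_i).$$

In type $B$, a nilpotent $\xi$ gives a decomposition $V=V_{2m+1}\oplus W$ that is orthogonal for $\beta$ and $\beta_\xi$. The form $\beta_\xi$ has rank $2m$ on $V_{2m+1}$. The kernel of $t\beta+\beta_\xi$ is spanned by $\sum_{i=0}^m t^iv_i$, where the $v_i\in V_{2m+1}$ are mutually orthogonal for both forms and $Q(v_i)=\delta_{i,m}$. The summand $W$ is of type $D$, with invariants $\lambda$ and $\chi_W$. Put $\chi(i)=\max(i-m,\chi_W(i))$ and
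$$\mu_1=m,\qquad \mu_{i+1}=\lambda_i-\chi(\lambda_i),\qquad\nu_i=\chi(\lambda_i).$$

In this way the nilpotent orbits correspond bijectively to the pairs of partitions $(\mu)(\nu)$ of total size $n$ with $\nu_i\leq\mu_i+1$ (type $C$), $\nu_i\leq\mu_i$ (type $D$), or $\mu_{i+1}\leq\nu_i$ (type $B$). All these orbits have even dimension (\cite[Proposition 3.1]{X2}, \cite{He}).

\subsection{The closure relation}\label{ss-cl}
A sequence of integers $\ve=(a_1,b_1,\dots,a_r,b_r)$, possibly followed by one more entry $m\geq a_r$, is called \emph{admissible} if $(a_j)$ and $(b_j)$ are weakly increasing and $0\leq a_j\leq b_j$. We put $l_j=a_j+b_j$ and $|l|=\sum l_j$. To the orbit $\rc=(\mu)(\nu)$ we attach the admissible sequence $\ve(\rc)$ with $r=n$ given, for $i=n+1-j$, by
$$(a_j,b_j)=\begin{cases}(\nu_i,\mu_i+1)&\text{in type }C,\\(\nu_i,\mu_i)&\text{in type }D,\\(\mu_{i+1},\nu_i)&\text{in type }B,\text{ followed by }m=\mu_1.\end{cases}$$
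The sequences obtained are the admissible ones of sum $n$ in types $B$ and $D$, and those of sum $2n$ with $b_1\geq1$ in type $C$. For two sequences $\ve,\ve'$ put
$$\delta_j=\sum_{i\leq j}(l'_i-l_i)\quad(0\leq j\leq r),\qquad \delta_j^-=\delta_{j-1}+a'_j-a_j\quad(1\leq j\leq r).$$
The theorems of Xue \cite[Theorem 5.1]{X2} and, in type $D$, Spaltenstein \cite{Sp} say that

\smallskip
(a) \emph{$\rc'\subset\overline{\rc}$ if and only if $\delta_j\geq0$ and $\delta_j^-\geq0$ for all $j$, where $\ve=\ve(\rc)$ and $\ve'=\ve(\rc')$.}
\smallskip

We call $j\in[0,r]$ a \emph{cut} if $\delta_j=0$. If $j<j'$ are consecutive cuts, then $[j+1,j']$ is an \emph{inner interval}. If the last cut $j$ is less than $r$, then $[j+1,r]$ is the \emph{terminal interval}. For a pair of orbits, a terminal interval occurs only in type $B$, when $m'<m$.

\subsection{Good filtrations}\label{ss-good}
Call a module for a connected reductive group \emph{good} if it has a good filtration. Good modules have no higher cohomology. They are closed under extensions, cokernels of injections and tensor products. If a module is good for $H_1\times H_2$, then its $H_2$-invariants are good for $H_1$ (\cite[II.4]{Ja}, \cite{Ma,D1}). Good $GL(V)$-modules are good for $Sp(V)$ \cite{D2}.

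For symplectic spaces $V,V'$, the ring $\tk[\Hom(V,V')]$ is good for $GL(V)\times GL(V')$. Pulling back the form of $V'$ gives a surjection $\tk[\wedge^2V^*]\to\tk[\Hom(V,V')]^{Sp(V')}$ whose kernel is a Pfaffian ideal \cite{DP}. This ideal and $\tk[\wedge^2V^*]$ are good for $GL(V)$ \cite{DP,Bo}.

Let $C$ be a connected graded algebra, and let $P,P'$ be non-negatively graded $C$-modules, with compatible actions of a connected reductive group. Assume that all three are good, with finite-dimensional graded pieces, and that $\Tor^C_i(P,P')=0$ for $i>0$. The bar complex $P\otimes C_+^{\otimes\bullet}\otimes P'$ is then a resolution of $P\otimes_CP'$ by good modules, of finite length in each degree. Hence (compare \cite{D1})

\smallskip
(a) \emph{$P\otimes_CP'$ is good. If a direct factor $H$ of the group acts trivially on $C$ and $P$, then $(P\otimes_CP')^H=P\otimes_CP'^H$ and $\Tor_i^C(P,P'^H)=0$ for $i>0$.}

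\section{Quadratic forms modulo squares}\label{s-forms}
Let $\cO=\tk[[t]]$, $K=\tk((t))$, $K^2=\tk((t^2))$, $L=\cO^N$ and $r=\lfloor N/2\rfloor$. The sets of forms on $L$ considered below are defined by conditions modulo some power $t^M$. Words such as normal, smooth and codimension refer to the finite-dimensional varieties obtained by reduction modulo $t^M$, with $M$ large.

\subsection{}\label{ss-split}
Let $\Lambda$ be the space of alternating forms on $L$. We say that $A\in\Lambda$ has \emph{type} $l=(l_1\leq\dots\leq l_r)$ if $A=\sum t^{l_j}x_j\wedge y_j$ in the coordinates $x_j,y_j$ of some basis $e_j,e'_j$. When $N$ is odd there is one more basis vector $e_0$, with coordinate $x_0$. Such a basis is called \emph{adapted}. Let $Y_l^\circ$ be the set of forms of type $l$ and let $Y_l$ be its closure. On $Y_l$ all Pfaffians of size $2j$ are divisible by $t^{l_1+\dots+l_j}$. For $N$ odd, let $z(A)\in L$ be $t^{-|l|}$ times the vector of Pfaffians of size $2r$. It lies in $\ker A$, and it generates $\ker A$ when $A\in Y_l^\circ$.

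Suppose that $l_q-l_p\geq2$. The form
\begin{equation}\label{curve}
t^{l_p}x_1\wedge(tx_2+sx_4)+t^{l_q-1}x_3\wedge x_4
\end{equation}
has type $(l_p,l_q)$ for $s\in\tk^\times$ and type $(l_p+1,l_q-1)$ for $s=0$. Hence $Y_{l'}\subset Y_l$ if all $\delta_j\geq0$ and $\delta_r=0$.

Let $A'\in Y_l$ have type $l'$, and suppose that the standard basis is adapted to $A'$. If $j$ is a cut, then on a neighbourhood of $A'$ in $Y_l$ the leading Pfaffian of size $2j$ is $t^{l_1+\dots+l_j}$ times a unit, so it divides all Pfaffians of that size. By Cramer's rule for Pfaffians, the $A$-orthogonal projection onto the span of the first $2j$ basis vectors is defined over $\cO$ and is regular in $A$. We obtain:

\smallskip
(a) \emph{On a neighbourhood $U$ of $A'$ in $Y_l$ there is an $A$-orthogonal decomposition of $L$ with a summand $L_J$ for each interval $J$, and the summands have bases depending regularly on $A$. For $A\in U\cap Y_l^\circ$ the restriction of $A$ to $L_J$ has type $(l_j)_{j\in J}$.}
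\smallskip

For $N$ odd, the additional basis vector belongs to $L_J$ for the terminal interval $J$ if there is one, and spans a separate summand otherwise. If $A$ is already block diagonal, the bases are the standard ones. Taking $l'=l$, we see that adapted bases can be chosen regularly, locally on $Y_l^\circ$.

\subsection{}\label{ss-type}
Let $E$ be the space of quadratic forms on $L$ modulo squares of linear forms. An element $f\in E$ has a polar form $A\in\Lambda$, and its values are defined modulo $K^2$. The kernel of $E\to\Lambda$ consists of the forms $tu^2$ with $u\in L^*$. Put
$$K(a)=t^{2a}\cO+K^2,\qquad L(i)=\{v\in L\mid A(v,L)\subset t^i\cO\}.$$
If $A$ has type $l$, then $L(i)$ is spanned by the vectors $t^{\max(0,i-l_j)}e_j$, $t^{\max(0,i-l_j)}e_j'$ and, for $N$ odd, $e_0$. Let $a_j$ be the largest $a$ with $f(L(l_j))\subset K(a)$, and put $b_j=l_j-a_j$. For $N$ odd let $m$ be the largest $a$ with $f(e_0)\in K(a)$; we only need the case where $m$ is finite. The resulting sequence $\ve$ is the \emph{type} of $f$. It is admissible, because $t^{l_{j+1}-l_j}L(l_j)\subset L(l_{j+1})\subset L(l_j)$ and $A(L(l_j),L(l_j))=t^{l_j}\cO$.

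For admissible $\ve$, let $Z_\ve^\circ$ be the set of $f$ such that $A\in Y_l^\circ$, $f(L(l_j))\subset K(a_j)$ for all $j$, and $f(e_0)\in K(m)$. In an adapted basis these conditions are equivalent to
\begin{equation}\label{cond}
f(e_j),\,f(e'_j)\in K(a_j),\qquad f(e_0)\in K(m).
\end{equation}
Here and below, terms with index $0$ are omitted when $N$ is even. Thus $Z_\ve^\circ\to Y_l^\circ$ is a bundle of affine spaces, with fibres
$$\sum t^{l_j}x_jy_j+\{tu^2\mid u\in F\},\qquad F=\bigoplus t^{a_j}(\cO x_j+\cO y_j)\oplus t^m\cO x_0.$$
The forms of type $\ve$ are dense in $Z_\ve^\circ$. Let $Z_\ve$ be the closure of $Z_\ve^\circ$.

\begin{lemma}\label{nf}
Let $\tilde a_j\in\mathbb N\cup\{\infty\}$. The form $\sum(t^{l_j}x_jy_j+t^{2\tilde a_j+1}x_j^2)+t^{2m+1}x_0^2$ has
$$a_j=\min\bigl(\lfloor l_j/2\rfloor,\ m,\ \min\nolimits_i(\tilde a_i+\max(0,l_j-l_i))\bigr).$$
Any two forms of the same type are conjugate under $GL(L)$.
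\end{lemma}
\begin{proof}
The formula follows from the description of $L(l_j)$. In an adapted basis, a block of an arbitrary $f$ is $t^lxy+tw^2x^2+tw'^2y^2$, and we may assume that $a=\ord w\leq\ord w'$. The equation $tw^2c^2+t^lc+tw'^2\in K^2$ has a solution $c\in\cO$. Indeed, an error whose lowest odd term has order $2a+2i+1$ is improved by adding to $c$ a suitable multiple of $t^{\max(i,\,2a+2i+1-l)}$. So we can make $w'=0$, and after rescaling $f$ has the displayed shape.

Put $k=\max(0,l_j-l_i)$ and consider the substitutions
$$y_j\mapsto y_j+t^{2\lfloor l_j/2\rfloor+1-l_j}x_j,\qquad x_0\mapsto x_0+x_j,\qquad (x_i,y_j)\mapsto(x_i+t^kx_j,\ y_j+t^{k+l_i-l_j}y_i).$$
They add $t^{2a+1}x_j^2$ to $f$, with $a=\lfloor l_j/2\rfloor$, $m$ and $\tilde a_i+k$ respectively. Using them and rescaling, we reach $\tilde a_j=a_j$ for all $j$.
\end{proof}

\subsection{}\label{ss-chart}
Take $L=V\otimes\cO$. Let $\tilde\omega$ and $\tilde\beta_\xi$ be quadratic forms on $V$ with polar forms $\omega$ and $\beta_\xi$; they are unique modulo squares. For $\xi\in\Lg^*$ define $f_\xi\in E$ by
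$$f_\xi=t^2\tilde\omega+t\alpha_\xi\quad(\text{type }C),\qquad f_\xi=tQ+\tilde\beta_\xi\quad(\text{types }B,D).$$
Let $E'=\{f\mid A\in t\Lambda\}$ in type $C$, and let $E'=E$ otherwise. The group $\Gamma=GL(L)\times\tk[[t^2]]^\times$ acts on $E'$, the second factor by scalars, and it preserves types.

\begin{proposition}\label{chart}
The map $\Gamma\times\Lg^*\to E'$, $(g,\xi)\mapsto g.f_\xi$, is smooth. For a nilpotent orbit $\rc$, the form $f_\xi$ has type $\ve(\rc)$ if and only if $\xi\in\rc$.
\end{proposition}
\begin{proof}
The image of the differential at $(1,\xi)$ contains the forms $v\mapsto A(Xv,v)$ with $X\in\mathrm{End}(L)$, the forms $t^{2i}f_\xi$, and all elements of $E'$ of the lowest possible degree in $t$. In type $C$ (resp.\ $D$) every quadratic form $f_0$ on $V$ is $\omega(Xv,v)$ (resp.\ $\beta(Xv,v)$) for some $X$. In type $B$ it is $\beta(Xv,v)$ up to a multiple of $Q$, and also up to a square. Hence $t^if_0$ lies in the image modulo terms of lower degree; in type $B$ we use $t^{i-1}f_\xi$ for odd $i$ and a square for even $i$. So the differential is surjective.

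Let $\xi\in\rc$. In type $D$ we have $A(v,v')=\beta((t+T)v,v')$, whose type is $\lambda$ read backwards. Modulo $t^iL$, the elements of $L(i)$ are the vectors $\sum_{j<i}t^{i-1-j}T^jw$ with $w\in\ker T^i$. The vectors $T^jw$ are mutually orthogonal for $\beta$ and $\beta_\xi$. So, modulo $K(i)$, the values of $f_\xi$ on $L(i)$ are
$$\sum_{j<i}t^{2(i-1-j)+1}Q(T^jw).$$
For $a\leq i$ it follows that $f_\xi(L(i))\subset K(a)$ if and only if $a\leq i-\chi(i)$. Thus $f_\xi$ has type $\ve(\rc)$. Type $C$ is the same, with $L(i+1)$ and $\alpha_\xi$ in place of $L(i)$ and $Q$. In type $B$, the summand $V_{2m+1}$ contributes $m$ blocks with $l_j=0$ and a kernel vector on which $f_\xi\equiv t^{2m+1}$. It therefore replaces $i-\chi_W(i)$ by $\min(m,i-\chi_W(i))=i-\chi(i)$, as required.

Conversely, suppose that $f_\xi$ has type $\ve(\rc)$. It suffices to show that $\xi$ is nilpotent. Let $\Delta$ be $\Pf(t\omega+\beta_\xi)$ in type $C$ and $\Pf(t\beta+\beta_\xi)$ in type $D$. In type $B$ let $\Delta$ be the odd part of the value of $f_\xi$ on the Pfaffian vector of $t\beta+\beta_\xi$. The degree of $\Delta$ is $n$, $n$ or $2n+1$ respectively, and by hypothesis its order is the same. So $\Delta$ is a monomial.

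Then $\ker\beta_\xi$ contains a vector $v\neq0$ that is singular for $\alpha_\xi$, resp.\ $Q$. This is clear if $\dim\ker\beta_\xi\geq2$. Otherwise we are in type $B$, and the value of $Q$ on a generator of $\ker\beta_\xi$ is the coefficient of $t$ in $\Delta$. Passing to $v^\perp/v$ divides $\Delta$ by a power of $t$. By induction we obtain a complete isotropic flag whose Borel subalgebra is annihilated by $\xi$ (compare \cite[Section 3]{X2}).
\end{proof}

Since smooth maps are open, the inverse image of $Z_{\ve(\rc)}$ is $\Gamma\times\overline{\rc}$. With Lemma \ref{nf} and the parity of orbit dimensions, this gives the following, for $\rc'\subset\overline{\rc}$ and $\ve=\ve(\rc)$.

\smallskip
(a) \emph{Let $f'$ be any form of type $\ve(\rc')$. Then $\overline{\rc}$ is normal (resp.\ smooth) along $\rc'$ if and only if $Z_\ve$ is so at $f'$. Near $f'$, the complement of $Z_\ve^\circ$ in $Z_\ve$ has codimension at least $2$.}

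\section{Varieties of alternating forms}\label{s-alt}
\subsection{}
For $N$ odd and $k\geq1$, put $Y_l(k)=\{A\in Y_l\mid z(A)\in t^kL\}$.

\begin{proposition}\label{base}
\emph{(a)} The variety $Y_l$ is normal.

\emph{(b)} If $N$ is odd, the local ring of $Y_l$ at every scheme-theoretic point of $Y_l(k)$ has depth at least $k+2$.
\end{proposition}

The proof occupies the rest of this section. We use the construction of Kraft and Procesi, in the form given for rank varieties in \cite{ES}. In characteristic $0$, Ohta \cite{Oh} applied that construction to the nilpotent orbits in the space $\Lp(V)$ below.

\subsection{}\label{ss-p}
For a symplectic space $(V,\omega)$ of dimension $2n$, let
$$\Lp(V)=\{T\in\mathrm{End}(V)\mid\omega(Tv,v)=0\text{ for all }v\}\cong\wedge^2V^*.$$
An element $T$ makes $V$ a $\tk[t]$-module with a non-degenerate alternating form with values in $\tk(t)/\tk[t]$, and such a module has a symplectic basis. Hence the Jordan blocks for an eigenvalue $c$ come in pairs, of sizes given by a partition $\lambda^c$, and these partitions determine the $Sp(V)$-orbit. Counting symplectic bases shows that the centralizer has dimension $\sum_{c,j}(4j-1)\lambda^c_j$. So the orbit has dimension $2n^2-2\sum_{c,i}((\lambda^c)^*_i)^2$.

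For $|\lambda|\leq n$ let $\Sigma_\lambda$ be the set of $T$ with $\lambda^0=\lambda$. It is irreducible, of dimension $2n^2-2\sum(\lambda_i^*)^2-(n-|\lambda|)$. Hence
\begin{equation}\label{codim}
\dim\Sigma_\lambda-\dim\Sigma_{\lambda'}=d_0+4\sum_{h\geq1}d_h,\qquad d_h=\sum_{j>h}(\lambda'_j-\lambda_j).
\end{equation}

Fix $\lambda$, and put $s=\lambda_1$ and $n_i=n-\lambda_1^*-\dots-\lambda_i^*$. Let $V_0=V,V_1,\dots,V_s$ be symplectic spaces of dimensions $2n_i$, and let $H=\prod_{i\geq1}Sp(V_i)$. Let $\cM$ be the scheme of tuples of linear maps $\sigma_i:V_{i-1}\to V_i$ such that
$$\sigma_i\sigma_i^*=\sigma_{i+1}^*\sigma_{i+1}\ \text{ in }\Lp(V_i)\qquad(0<i<s),$$
where $*$ denotes the adjoint. Let $\Theta=\sigma_1^*\sigma_1:\cM\to\Lp(V)$. If $s=0$, take $\cM=\Lp(V)$ and $\Theta=\mathrm{id}$.

\begin{lemma}\label{ci}
The scheme $\cM$ is an irreducible normal complete intersection, and $\Theta(\cM)$ is dense in $\overline{\Sigma}_\lambda$. The codimension of $\Theta^{-1}(\Sigma_{\lambda'})$ in $\cM$ is at least half of \eqref{codim}.
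\end{lemma}
\begin{proof}
We may assume $s\geq1$. Put $\varpi=\sum_{i=1}^sn_{i-1}n_i$. The expected dimension of $\cM$ is
$$d=4\varpi-\sum_{0<i<s}(2n_i^2-n_i)=\dim\Sigma_\lambda+\dim H.$$
We first show that
\begin{equation}\label{semismall}
\dim(\cM\times_{\Lp(V)}\cM)\leq d+\dim H=4\varpi+2n_s^2+n_s+2\sum_{0<i<s}n_i .
\end{equation}

We count points over $\mathbf F_q$, for $q$ a power of $2$, by Fourier transform, as is done for moment maps in \cite{Ha}. The fibre product consists of chains of maps between spaces $V_{-s},\dots,V_s$, where $n_{-i}=n_i$, with one equation in $\Lp(V_i)$ for each $|i|<s$. The space of all chains has dimension $8\varpi$. The space $\Lp(V_i)$ is self-dual, with a pairing satisfying $\langle S,X+X^*\rangle=\tr(SX)$. So the number of points is $q^{-\sum_{|i|<s}(2n_i^2-n_i)}$ times a sum, over tuples $S=(S_i)$ with $S_i\in\Lp(V_i)$ and $S_{\pm s}=0$, of Gauss sums of quadratic forms on the space of chains. The radical of the polar form consists of the chains of maps that intertwine the $S_i$. If it has dimension $\rho$, the Gauss sum has absolute value at most $q^{4\varpi+\rho/2}$.

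To each eigenvalue $c$ of $S$ and each $j\geq1$ attach the vector $\kappa=(\kappa_i)_{|i|\leq s}$, where $\kappa_i$ is the $j$-th column of the partition $\lambda^c$ of $S_i$. Fix these vectors, and let $e$ be the number of distinct non-zero eigenvalues. The corresponding tuples $S$ form a variety of dimension $e+2\sum_in_i^2-2\sum_{\kappa,i}\kappa_i^2$, and $\rho=4\sum_{\kappa,i}\kappa_{i-1}\kappa_i$. Their contribution is therefore $O(q^x)$, where
$$x=e+4\varpi+4n_s^2+\sum_{|i|<s}n_i-\sum_\kappa\|\kappa\|,\qquad\|\kappa\|=\kappa_{-s}^2+\kappa_s^2+\sum_i(\kappa_i-\kappa_{i-1})^2 .$$
The vector for $c=0$, $j=1$ has $\kappa_{\pm s}=n_s$, so $\|\kappa\|\geq2n_s^2+\kappa_0-n_s$. Every other non-zero vector has $\kappa_{\pm s}=0$, so $\|\kappa\|\geq2\max_i\kappa_i\geq\kappa_0+1$. Since $\sum_\kappa\kappa_0=n$, we get $\sum\|\kappa\|\geq2n_s^2+n-n_s+e$. This proves \eqref{semismall}.

For an irreducible subvariety $X\subset\cM$, inequality \eqref{semismall} gives
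\begin{equation}\label{half}
d-\dim X\geq\tfrac12\bigl(\dim\Sigma_\lambda-\dim\Theta(X)\bigr).
\end{equation}
On $\cM$ we have $\Theta^i=(\sigma_i\cdots\sigma_1)^*\sigma_i\cdots\sigma_1$, which has rank at most $2n_i$. So $\Theta(\cM)$ meets $\Sigma_{\lambda'}$ only if all $d_h\geq0$. By \eqref{codim} and \eqref{half}, $\cM$ is a complete intersection of dimension $d$, and the codimension estimate holds.

Outside a subset of codimension $2$ we have $d_h=0$ for all $h\geq1$. At such points $\Theta^i$ has rank $2n_i$ for $i\leq s$, so all $\sigma_i$ are surjective. Then the derivative of the $i$-th equation with respect to $\sigma_i$ is surjective, and $\cM$ is smooth. Hence $\cM$ is normal. Being a cone, it is irreducible. By \eqref{half} it dominates $\overline\Sigma_\lambda$.
\end{proof}

\begin{lemma}\label{quot}
The ring $\tk[\cM]$ is a good $H$-module, and $\tk[\cM]^H=\tk[\overline\Sigma_\lambda]$.
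\end{lemma}
\begin{proof}
We follow Donkin's method \cite{D1}. Let $\cM_i$ be the analogue of $\cM$ for $V_i,\dots,V_s$, so that $\cM_s=\Lp(V_s)$. Let $G_i=\prod_{j\geq i}Sp(V_j)$ and $C_i=\tk[\Lp(V_i)]$. We show by descending induction that $\tk[\cM_i]$ is good for $G_i$, and that $C_i\to\tk[\cM_i]^{G_{i+1}}$ is surjective with a good kernel $I_i$. This is clear for $i=s$.

Let $R=\tk[\Hom(V_{i-1},V_i)]$. Then $\tk[\cM_{i-1}]=R\otimes_{C_i}\tk[\cM_i]$. By Lemma \ref{ci} the equations form a regular sequence, so the higher Tor groups vanish. By \ref{ss-good}(a), $\tk[\cM_{i-1}]$ is good, its $G_{i+1}$-invariants are $R/I_iR$, and $\Tor_j^{C_i}(R,C_i/I_i)=0$ for $j>0$. Hence $I_iR=R\otimes_{C_i}I_i$, and this module is good by \ref{ss-good}(a) again. Therefore
$$\tk[\cM_{i-1}]^{G_i}=R^{Sp(V_i)}/(I_iR)^{Sp(V_i)}.$$
So $C_{i-1}$ maps onto this ring, and $I_{i-1}$ is an extension of the good module $(I_iR)^{Sp(V_i)}$ by a Pfaffian ideal.
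\end{proof}

It follows that $\overline\Sigma_\lambda$ is normal. Moreover:

\smallskip
(a) \emph{Let $X$ be a smooth affine variety and let $I$ be the ideal of a closed subset of $X\times\overline\Sigma_\lambda$. The grade of $I$ is at least the codimension of the inverse image of this subset in $X\times\cM$.}
\smallskip

Indeed, the \v Cech complex of the Cohen--Macaulay ring $\tk[X\times\cM]$ on generators of $I$ is exact in degrees below this codimension. Its terms have no higher $H$-cohomology, so the complex of invariants is exact in the same degrees.

\subsection{Proof of Proposition \ref{base}}
The assertions are local, and we work modulo a fixed large power $t^M$. By splitting off a unimodular plane, an open subset of $Y_{(0,l)}$ is the product of $Y_l$ and a smooth variety, compatibly with the subsets $Y_l(k)$. So we may add unimodular planes to the form under consideration.

Let $N$ be even. A given point has a non-degenerate lift. After adding unimodular planes, we may assume that the order of its Pfaffian is at most $n=N/2$. The point then lies in the image of
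$$GL(L)\times\Lp(V)\to\Lambda,\qquad(g,T)\mapsto g.\,\omega((t+T)\,\cdot,\cdot).$$
This map is smooth, as in Proposition \ref{chart}. The inverse image of $Y_l$ is $GL(L)\times\overline\Sigma_\lambda$, where $\lambda$ is $l$ read backwards. Hence $Y_l$ is normal.

Let $N=2r+1$ and $l^+=(l_1,\dots,l_r,l_r)$. Restriction to a fixed hyperplane maps $Y_{l^+}$ to $Y_l$, and $A\mapsto A\oplus0$ is a section. So $Y_l$ is a retract of $Y_{l^+}$, and (a) follows. The local ring of $Y_l$ at $A$ is a direct summand of that of $Y_{l^+}$ at $A\oplus0$. By local cohomology and \ref{ss-p}(a), applied with $n=r+1$ after adding unimodular planes, it remains to show that the inverse image of $Y_l(k)$ in $GL_{2n}(\cO)\times\cM$ has codimension at least $k+2$.

Consider the part lying over forms of type $l'$, and define $\delta_0,\dots,\delta_{r+1}\geq0$ for the pair $l^+,l'$. As $g$ varies, the hyperplane becomes the kernel of an arbitrary primitive linear form $u$. Let $u_j$ be the component of $u$ in the $j$-th block of an adapted basis. The Pfaffians of size $2r$ on $\ker u$ have minimal order $|l'|+\min_j(\ord u_j-l'_j)$. So the restriction lies in $Y_l(k)$ only if $\ord u_{r+1}\geq h$ and $\ord u_r\geq h-l'_{r+1}+l'_r$, where $h=k-\delta_r$. By Lemma \ref{ci} the codimension is at least
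$$\tfrac12\delta_{r+1}+2\sum_{j\leq r}\delta_j+2\max(h,0)+2\max(h-l'_{r+1}+l'_r,0).$$
This is at least $2k$, which suffices for $k\geq2$. For $k=1$ it exceeds $2$ unless $\delta_{r+1}=\delta_{r-1}=0$. In that case $l'_{r+1}-l'_r=-2\delta_r$, so both sides vanish and the expression is at least $4$. This proves (b). \qed

\section{A regular function on $Z_\ve^\circ$}\label{s-fun}
\subsection{}
Fix an admissible $\ve$ and put $\gamma=\max_j(b_j-a_j)$. A dot denotes the derivative with respect to $t$ of all coefficients in the standard basis. Since it kills squares, $\dot f$ is a well-defined quadratic form for $f\in E$, and
$$\tfrac{d}{dt}f(v)=\dot f(v)+A(\dot v,v).$$
Differentiation maps $K(a_j)$ into $t^{l_j-\gamma}\cO$. It does the same to $t^{l_j}\cO$, because $l_j$ is even if $\gamma=0$.

Let $f\in Z_\ve^\circ$. We call a bilinear form $D$ on $L$ an \emph{adapted lift} if
$$D(v,v)=\dot f(v)\ \text{ for all }v,\qquad D(L(l_j),L(l_j))\subset t^{l_j-\gamma}\cO\ \text{ for all }j.$$
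The preceding remarks show that $\dot f$ and its polar form $\dot A$ take values in $t^{l_j-\gamma}\cO$ on $L(l_j)$. So the form $D$ with $D(v,v)=\dot f(v)$ that is triangular in an adapted basis is an adapted lift.

Let $C(D)$ be the alternating matrix whose entry $C_{ii'}$, for $i<i'$, is the entry $D_{i'i}$ of $D$ in the standard basis. Fix a set $I$ of $2r$ standard basis vectors. Let $\Pf_I(A;C)$ be the derivative at $A$, in the direction $C$, of the Pfaffian with rows and columns $I$. Define
$$\varphi(f)=\text{the coefficient of }t^{|l|-\gamma-1}\text{ in }\Pf_I(A;C(D)).$$

\begin{lemma}\label{phi}
The number $\varphi(f)$ is independent of the adapted lift $D$, and $\varphi$ is a regular function on $Z_\ve^\circ$.
\end{lemma}
\begin{proof}
The difference $S$ of two adapted lifts is alternating, so $C(S)=S$. The element $\Pf_I(A;S)$ is an $\cO$-linear combination of the analogous expressions in an adapted basis. Each non-zero term of such an expression is $t^{|l|-l_j}S(v,v')$ for some $j$, with $v,v'\in\{e_j,e_j',e_0\}\subset L(l_j)$. Hence $\Pf_I(A;S)\in t^{|l|-\gamma}\cO$. Regularity follows because adapted bases can locally be chosen regularly.
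\end{proof}

\subsection{}\label{ss-lift}
We will compute $\varphi$ with the following lifts.

\smallskip
(a) \emph{Let $f(v)=B(v,v)+t\sum_iu_i(v)^2$, where $u_i\in F$ and $B$ is bilinear with $B(L(l_j),L)\subset t^{l_j}\cO$ for all $j$. Then $D=\dot B+\sum u_i\otimes u_i$ is an adapted lift.}
\smallskip

Indeed, for $v,v'\in L(l_j)$ we have $u_i(v)u_i(v')\in t^{2a_j}\cO$, and
$$\dot B(v,v')=\tfrac d{dt}B(v,v')+B(v,\dot v')+B(v',\dot v)+A(\dot v,v')\in t^{l_j-\gamma}\cO.$$
The condition on $B$ holds if $B$ is a sum of tensors whose left factors have the form $A(v,\cdot)$ with $v\in L$.

\section{Normal and smooth loci of orbit closures}\label{s-main}
\subsection{}
Let $\rc'\subset\overline{\rc}$ be nilpotent coadjoint orbits in type $B$, $C$ or $D$. Let $\ve=\ve(\rc)=(a_1,b_1,\dots)$ and $\ve'=\ve(\rc')$, and define $\delta_j$ and the intervals as in \ref{ss-cl}.

\begin{theorem}\label{main}
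\emph{(a)} The variety $\overline{\rc}$ is normal along $\rc'$ if and only if the following conditions hold: on each inner interval, at least one of the sequences $(a_j)$, $(b_j)$ is constant; and on the terminal interval, if there is one, $(a_j)$ is constant.

\emph{(b)} The variety $\overline{\rc}$ is smooth along $\rc'$ if and only if $\delta_j=0$ for all $j$, that is, if and only if $\lambda=\lambda'$.
\end{theorem}

We prove sufficiency in (a) in \ref{ss-suff}, necessity in \ref{ss-red}--\ref{ss-III}, and (b) in \ref{ss-smooth}. By \ref{ss-chart}(a) we may replace $\overline{\rc}$ by $Z=Z_\ve$. We write $Z^\circ=Z_\ve^\circ$.

\subsection{}\label{ss-suff}
Assume the conditions in (a). Let $f'$ be a form of type $\ve'$ with polar form $A'$, and take $U$ and $L_J$ as in \ref{ss-split}(a). Over $U\cap Y_l^\circ$ we rewrite the conditions \eqref{cond} one interval at a time.

Let $J$ be inner. If $a_j=a$ on $J$, the conditions say that $f(v)\in K(a)$ for $v$ in a basis of $L_J$. The basis is immaterial, since $A(L_J,L_J)\subset t^{2a}\cO$. If $b_j=b$ on $J$, they say that $f(v)\in K(-b)$ for $v$ in a basis of the dual lattice of $L_J$ with respect to $A$. Again the basis is immaterial, since $l_j\leq2b$. The dual lattice has a basis that is regular on $U$, because the Pfaffian of $A|_{L_J}$ has constant order. If $N$ is odd and $\delta_n=0$, we add the condition $f(e_0)\in K(m)$ on the remaining summand. If $J$ is terminal, with $a_j=a$ on $J$, we impose for the moment only the conditions $f(v)\in K(a)$ for $v$ in a basis of $L_J$.

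These are affine-linear equations on the fibres of $E\to\Lambda$, with coefficients regular on $U$. The homogeneous equations say of $tu^2$ that the restriction of $u$ to each summand lies in $t^aL_J^*$, in $t^{-b}A(L_J,\cdot)$ or in $t^m\cO x_0$. These are sublattices of constant colength. So the system has constant rank on $U$. Being solvable on a dense subset, it defines a bundle of affine spaces $Z_1\to U$, which is normal by Proposition \ref{base}(a). If $\delta_n=0$, then $Z_1=Z|_U$ and we are done.

Suppose that $\delta_n>0$, and let $J$ be the terminal interval. We have $m>m'\geq a'_{\min J}\geq a$. Let $Z_2\subset Z_1$ be the subscheme on which the coefficients of $t^{2i+1}$ in $f(z(A))$ vanish for $a\leq i<m$. It agrees with $Z^\circ$ over $U\cap Y_l^\circ$. Where $z(A)$ has order $k$, the equations with $i\geq a+k$ have independent linear parts on the fibre of $Z_1$. In particular $Z_2$ is a bundle of affine spaces over $U\setminus Y_l(1)$, and it is normal there.

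Let $y$ be a scheme-theoretic point of $Z_2$ over $Y_l(1)$, and let $k$ be the minimum of $m-a$ and the order of $z(A)$ at $y$. The local ring at $y$ of the fibre of $Z_1$ has dimension at least $m-a-k$. By Proposition \ref{base}(b),
$$\operatorname{depth}\cO_{Z_1,y}\geq(k+2)+(m-a-k)=m-a+2.$$
At the other points of $Z_2$ this depth is at least $m-a$. Hence the $m-a$ equations form a regular sequence at every point of $Z_2$, and $Z_2$ has depth at least $2$ at all points over $Y_l(1)$. By Serre's criterion $Z_2$ is normal, and it has no component over $Y_l(1)$. So $Z_2=Z|_U$, and $Z$ is normal at $f'$.

\subsection{}\label{ss-red}
Suppose now that an interval $J$ violates the conditions in (a). Call $j$ an $a$-step if $j,j+1\in J$ and $a_j<a_{j+1}$, and define $b$-steps likewise. If some $a$-step is less than or equal to some $b$-step, choose such a pair $p\leq q-1$ as close together as possible. Then
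\begin{itemize}
\item[(I)] $a_p<a_{p+1}=\dots=a_q$ and $b_p=\dots=b_{q-1}<b_q$.
\end{itemize}
Otherwise all $b$-steps precede all $a$-steps. If $J$ is inner, let $p$ be the last $b$-step and $q-1$ the first $a$-step. If $J$ is terminal, let $p$ be the last $a$-step. We obtain respectively
\begin{itemize}
\item[(II)] $q\geq p+2$, \ $a_p=\dots=a_{q-1}<a_q$ and $b_p<b_{p+1}=\dots=b_q$;
\item[(III)] $p<n$, \ $a_p<a_{p+1}=\dots=a_n$ and $b_p=\dots=b_n$.
\end{itemize}
Define an admissible sequence $\ve''$ by making the following changes in $\ve$.
\begin{itemize}
\item[(I)] Add $1$ to $b_p,\dots,b_{q-1}$ and subtract $1$ from $a_{p+1},\dots,a_q$.
\item[(II)] Add $1$ to $b_p$ and subtract $1$ from $a_q$.
\item[(III)] Add $1$ to $b_p,\dots,b_n$ and subtract $1$ from $a_{p+1},\dots,a_n,m$.
\end{itemize}
Let $\rc''$ be the corresponding orbit. For the pair $\ve,\ve''$, the non-zero numbers $\delta_j$ equal $1$ and occur for $p\leq j<q$, or for $p\leq j\leq n$ in case (III). The numbers $\delta_j^-$ vanish, except that in case (II) they equal $1$ for $p<j<q$.

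For the pair $\ve,\ve'$ we have $\delta_j\geq1$ in the same range. In case (II) we also have $\delta^-_j\geq\delta_{j-1}\geq1$ for $p<j<q$, because $a'_j\geq a'_{\min J}\geq a_{\min J}=a_j$. By \ref{ss-cl}(a), $\rc'\subset\overline{\rc''}\subset\overline{\rc}$. The non-normal locus is closed, so it suffices to show that $Z$ is not normal at a form of type $\ve''$.

\subsection{}\label{ss-fam}
Assume to the contrary that $Z$ is normal at such forms $f''$. Let $W=[p,q]$, or $W=[p,n]$ in case (III). This is an interval for the pair $\ve,\ve''$. Take $U$ and $L_W$ as in \ref{ss-split}(a) for this pair. Restriction to $L_W$ maps $Z^\circ|_U$ to the variety $Z^\circ_{\ve_W}$, where $\ve_W$ is the part of $\ve$ indexed by $W$, followed by $m$ in case (III). Let $\varphi$ be the pull-back of the function of Lemma \ref{phi}, so that now $\gamma=\max_{j\in W}(b_j-a_j)$. By \ref{ss-chart}(a),

\smallskip
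(a) \emph{$\varphi$ extends to a regular function on a neighbourhood of $f''$ in $Z$.}
\smallskip

We contradict (a) using polynomial families of forms through $f''$. Denote the coordinates of block $p$ by $x_1,x_2$. In cases (I) and (II), denote those of block $q$ by $x_3,x_4$. In case (III), let $x_4$ be the coordinate $x_0$. In cases (II) and (III), denote the coordinates of block $p+1$ by $x_5,x_6$.

On every other block we use the fixed form $t^{l_j}x_jy_j+t^{2a_j+1}x_j^2$, and likewise $t^{2m+1}x_0^2$ in cases (I) and (II) if $N$ is odd. These summands have upper triangular adapted lifts. They contribute nothing to $C(D)$, and they only multiply $\Pf_I(A;C)$ by the corresponding power of $t$. We omit them from now on. The set $I$ consists of all basis vectors of $L_W$, except that in case (III) we leave out the one with coordinate $x_6$.

In each case we specify linear forms $w_1,w_4,w_6$, obtained from $x_1,x_4,x_6$ by a unipotent change of coordinates. For $s\in\tk$ put
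$$w_2=tx_2+sw_4,\qquad B=t^{l_p}w_2\otimes w_1+t^{l_q-1}w_4\otimes x_3+t^{l_{p+1}}x_5\otimes w_6,\qquad P(v)=B(v,v).$$
The third term of $B$ is omitted in case (I), and the second in case (III).

Let $s\neq0$. In cases (I) and (II),
$$t^{l_p}w_2w_1+t^{l_q-1}w_4x_3=t^{l_p}w_2\,(w_1+s^{-1}t^{l_q-l_p-1}x_3)+s^{-1}t^{l_q}x_2x_3 .$$
So in all cases $P$ has the shape $\sum t^{l_j}x_jy_j$ in a suitable basis, and $P\in Z^\circ$. We read off the following elements of the lattice $F$.
\begin{itemize}
\item In all cases $F$ contains $t^{a_p}w_1$ and $t^{a_p}w_2$. In cases (I) and (II) this uses $l_q-l_p-1\geq a_q-a_p$.
\item In cases (I) and (II) it contains $t^{a_q}x_2$ and $t^{a_q}x_3$, hence $t^{a_q-1}w_4$.
\item In case (II) it also contains $t^{a_p}x_5$ and $t^{a_p}w_6$.
\item In case (III) it contains $t^mx_2$, hence $t^{m-1}w_4$.
\end{itemize}
The left factors $t^{l_p}w_2$, $t^{l_q-1}w_4$, $t^{l_{p+1}}x_5$ of $B$ have the form $A(v,\cdot)$. Put $\iota=1$ if $\gamma$ is even and positive, and $\iota=0$ otherwise.

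Each family $f$ below is $P$ plus terms $tu^2$ with $u\in F$. So $f\in Z^\circ$ for $s\neq0$, and \ref{ss-lift}(a) expresses $\varphi(f)$ as a polynomial in the parameters. When all parameters vanish, $f$ has the shape in Lemma \ref{nf}, and the formula there shows that its type is $\ve''$. We take this form as $f''$. In cases (I) and (II), $\varphi(f)$ is the coefficient of $t^{-\gamma-1}$ in $\sum_{i<i'}(A^{-1})_{ii'}C_{ii'}$.

\subsection{Case (I)}
Here $\gamma=\max(b_p-a_p,\,b_q-a_q)$. Suppose first that $\gamma=b_p-a_p$. For $c\in\tk$ take $w_1=x_1+cx_2$, $w_4=x_4$ and
$$f=P+t^{2a_p+1}w_1^2+t^{2a_q-1}w_4^2+\iota c\,t^{l_p-1}w_2^2 .$$
Note that $l_p=2a_p+\gamma$. At $s=0$ we have, modulo squares,
$$f=f''+c^2t^{2a_p+1}x_2^2\quad(\gamma>0),\qquad f=f''+(c^2+c)t^{2a_p+1}x_2^2\quad(\gamma=0).$$
At $s=0$ the only non-zero entries of $A^{-1}$ above the diagonal are $t^{-l_p-1}$ in position $12$ and $t^{1-l_q}$ in position $34$. Also $C_{12}=\frac d{dt}t^{l_p+1}+ct^{2a_p}$ and $C_{34}=\frac d{dt}t^{l_q-1}$. So $\varphi(f)=c+\mathrm{const}$ at $s=0$. By \ref{ss-fam}(a) this would be a rational function of $c^2$ or of $c^2+c$, which is absurd.

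Suppose next that $\gamma=b_q-a_q>b_p-a_p$. Take $w_1=x_1$, $w_4=x_4+cx_3$ and
$$f=P+t^{2a_p+1}w_1^2+t^{2a_q-1}w_4^2+\iota c\,t^{l_q-1}x_3^2 .$$
At $s=0$ we have $f=f''+c^2t^{2a_q-1}x_3^2$, $C_{12}=\frac d{dt}t^{l_p+1}$ and $C_{34}=\frac d{dt}t^{l_q-1}+ct^{2a_q-2}$. So $\varphi(f)=c$ at $s=0$, and we get the same contradiction.

\subsection{Case (II)}\label{ss-II}
Put $g=a_q-a_p$, $h=b_q-b_p$ and $\ell=l_{p+1}=l_p+h=l_q-g$. Then $\gamma=\ell-2a_p\geq1$. Take
$$w_1=x_1+c_1t^{h-1}x_5,\qquad w_4=x_4+c_2x_5,\qquad w_6=x_6+c_1x_2+c_2t^{g-1}x_3,$$
$$f=P+t^{2a_p+1}w_6^2+t^{2a_q-1}w_4^2+\iota sc_1c_2t^{\ell-1}x_5^2 .$$
We have $P=t^{l_p+1}x_1x_2+t^{l_q-1}x_3x_4+t^\ell x_5x_6+st^{l_p}w_1w_4$. Its term $sc_1c_2t^{\ell-1}x_5^2$ is either a square or cancelled in $f$. Hence the coordinates of $f\in E$ lie in
$$\mathcal R=\tk[s,\ sc_1,\ sc_2,\ c_1^2,\ c_2^2].$$
Modulo $(s^2,c_1^2,c_2^2)$, the ring $\mathcal R$ is the local ring spanned by $1,s,sc_1,sc_2$. So \ref{ss-fam}(a) implies that the monomial $sc_1c_2$ does not occur in $\varphi(f)$.

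The non-zero entries of $A^{-1}$ above the diagonal are those in positions $12$, $34$, $56$, namely $t^{-l_p-1}$, $t^{1-l_q}$, $t^{-\ell}$, together with
$$(A^{-1})_{23}=st^{-l_q},\qquad(A^{-1})_{36}=sc_1t^{-l_q},\qquad(A^{-1})_{26}=sc_2t^{g-1-l_q}.$$
In the first three positions only $\dot B$ contributes to $C$, and the resulting terms have order at least $-1$. In the last three only $t^{2a_p}w_6\otimes w_6$ contributes:
$$C_{23}=c_1c_2t^{2a_p+g-1},\qquad C_{36}=c_2t^{2a_p+g-1},\qquad C_{26}=c_1t^{2a_p}.$$
Each of the three products equals $sc_1c_2t^{-\gamma-1}$. So $\varphi(f)=sc_1c_2$, a contradiction.

\subsection{Case (III)}\label{ss-III}
Put $g=a_{p+1}-a_p$ and $\ell=l_{p+1}=l_p+g$. Then $\gamma=l_p-2a_p\geq1$. Take
$$w_1=x_1+c_1x_2+c_2t^{g-1}x_5,\qquad w_4=x_4,\qquad w_6=x_6+c_2x_2,$$
$$f=P+t^{2a_p+1}w_1^2+t^{2m-1}x_4^2+\iota c_1t^{l_p-1}w_2^2 .$$
We have $P=t^{l_p+1}x_1x_2+c_1t^{l_p+1}x_2^2+t^\ell x_5x_6+st^{l_p}w_1x_4$, and the second term is either a square or cancelled in $f$. So the coordinates of $f$ again lie in $\mathcal R$. Since $A_{15}=A_{25}=0$,
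$$\Pf_I(A;C)=t^{l_p+1}C_{45}+st^{l_p}C_{25}+sc_1t^{l_p}C_{15}+sc_2t^{\ell-1}C_{12},$$
and $\varphi(f)$ is the coefficient of $t^{\ell+2a_p-1}$. The term $t^{2a_p}w_1\otimes w_1$ of $D$ contributes
$$c_1c_2t^{2a_p+g-1}\text{ to }C_{25},\qquad c_2t^{2a_p+g-1}\text{ to }C_{15},\qquad c_1t^{2a_p}\text{ to }C_{12},$$
and hence $3sc_1c_2=sc_1c_2$ to $\varphi(f)$. The other terms of $D$ contribute nothing to $C_{15}$, and nothing involving $c_1$ to $C_{45}$, $C_{25}$ or $C_{12}$. So $sc_1c_2$ occurs in $\varphi(f)$, which is a contradiction as in \ref{ss-II}. This completes the proof of (a).

\subsection{}\label{ss-smooth}
We prove (b). If all $\delta_j$ vanish, then $f'$ lies in the smooth open subset $Z^\circ$. Conversely, suppose that $Z$ is smooth at $f'$. Then it is normal there, so \ref{ss-suff} applies.

Suppose that $\delta_n>0$, and let $J$ be terminal. Write $z(A)=z_0+tz_1+\cdots$ in the basis of $L_J$; then $z_0$ vanishes at $f'$. On $Z_1$ we can write $f|_{L_J}=t^{2a}(f_0+tf_1+\cdots)$ modulo squares. The polar form of $f_0$ annihilates $z_0$, because $z(A)\in\ker A$. So the first equation of $Z_2$ is $f_1(z_0)=0$, and it lies in the square of the maximal ideal at $f'$. It is part of a regular sequence defining $Z$ in $Z_1$. Hence $Z$ is singular at $f'$, a contradiction.

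So $\delta_n=0$. Then $Z|_U=Z_1$, and $Y_l$ is smooth at $A'$. Suppose that some $\delta_j>0$, and let $J$ be the interval containing $j$. Then $l_{\min J}<l'_{\min J}\leq l'_{\max J}<l_{\max J}$. Let $p\in J$ be the last index with $l_p=l_{\min J}$, and let $q\in J$ be the first index with $l_q=l_{\max J}$. Obtain $l''$ from $l$ by adding $1$ to $l_p$ and subtracting $1$ from $l_q$. By \ref{ss-split} we have $A'\in Y_{l''}\subset Y_l$, so $Y_l$ is smooth at a form $A''$ of type $l''$.

For $A\in Y_l$ near $A''$, let $A_0$ be the coefficient of $t^{l_p}$ in the restriction of $A$ to $L_{[p,q]}$. It has rank at most $2$, and it vanishes at $A''$. By smoothness, the differential of $A\mapsto A_0$ at $A''$ takes only values of rank at most $2$. But the curve \eqref{curve}, and the curve obtained from it by the exchanges $x_1\leftrightarrow x_2$ and $x_3\leftrightarrow x_4$, give the values $x_1\wedge x_4$ and $x_2\wedge x_3$. Their sum has rank $4$. This contradiction completes the proof of Theorem \ref{main}. \qed

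\section{Normal orbit closures}\label{s-cor}
\subsection{}
Applying Theorem \ref{main} to the zero orbit gives the following classification.

\begin{corollary}\label{global}
Let $\rc$ be the nilpotent coadjoint orbit corresponding to $(\mu)(\nu)$. Then $\overline{\rc}$ is normal if and only if
\begin{itemize}
\item[(i)] $\mu$ has at most one part, for $G=SO(2n+1)$;
\item[(ii)] $\nu$ is empty or $\rc=\{0\}$, for $G=Sp(2n)$;
\item[(iii)] $\nu$ is empty, for $G=O(2n)$.
\end{itemize}
In all other cases $\overline{\rc}$ is not Cohen--Macaulay.
\end{corollary}
\begin{proof}
The cone $\overline{\rc}$ is normal if and only if it is normal at $0$. For $\rc'=\{0\}$ we have $\lambda'=(1^n)$, so $\delta_j=j-(\lambda_n+\dots+\lambda_{n+1-j})$.

In type $B$, if $\mu$ is empty then all $a_j$ vanish and $\overline{\rc}$ is normal. Otherwise $|\lambda|<n$, so $\delta_j>0$ for all $j\geq1$ and $[1,n]$ is the terminal interval. Since $a_1=\mu_{n+1}=0$, the condition is $\mu_2=0$.

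In types $C$ and $D$, if $\lambda=(1^n)$ then $\overline{\rc}$ is smooth, and either $\nu$ is empty or $\rc=\{0\}$. Otherwise $\mu_n=\nu_n=0$ and $[1,n]$ is the only interval. So $\overline{\rc}$ is normal if and only if $\mu$ or $\nu$ is empty. But $\mu$ is not empty, since $\nu_1\leq\mu_1+1$ and $\lambda_1\geq2$.

Finally, $\overline{\rc}$ is smooth in codimension $1$, so it is normal if it is Cohen--Macaulay.
\end{proof}

\subsection{}
For example, let $G=Sp(2n)$ with $n\geq2$, and let $\rc$ correspond to $(1)(1^{n-1})$. Its closure consists of the products $uu'$ of two linear forms on $V$ that are orthogonal to each other, and it has dimension $4n-2$. The boundary is the $2n$-dimensional space of squares, and by Theorem \ref{main} it is exactly the non-normal locus. Thus $\overline{\rc}$ is smooth outside a subset of codimension $2n-2$, but it is not normal. In characteristic $0$, by contrast, the closure of a nilpotent $Sp(V)$- or $O(V)$-orbit is normal as soon as it is normal in codimension $2$ \cite{KP2}.

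\subsection{}
We have not decided whether all the normal closures in Corollary \ref{global} are Cohen--Macaulay. In type $D$, an orbit with $\mu=\nu$ splits into two $SO(2n)$-orbits, and our results describe the union of their closures, not the individual components. Other isogeny types, and the coadjoint orbits of $G_2$ and $F_4$ classified in \cite{X2}, are not treated here.

\end{document}
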